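\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbF}{{\mathbb{F}}}
\newcommand{\bbT}{{\mathbb{T}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\A}{{\mathcal{A}}}
\newcommand{\B}{{\mathcal{B}}}
\newcommand{\D}{{\mathcal{D}}}
\renewcommand{\H}{{\mathcal{H}}}
\renewcommand{\L}{{\mathcal{L}}}
\newcommand{\fg}{{\mathfrak{g}}}
\newcommand{\fh}{{\mathfrak{h}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Isomorphisms of higher rank Toeplitz algebras]
{Algebraic Isomorphisms of Higher Rank Analytic Toeplitz Algebras}
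\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the norm closed and weakly closed analytic Toeplitz algebras of all row-finite higher rank graphs. Algebraically isomorphic algebras are unitarily equivalent, and a complete invariant is the commutation operator of the graph, up to unitary changes of edge bases. Every isometric isomorphism is unitarily implemented. The graph itself is not an invariant, even for single vertex $2$-graphs with cyclic relations.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be a $k$-graph, as defined by Kumjian and Pask \cite{KumP}. Its path algebra $\bbC[\Lambda]$ acts by left multiplication on the Fock space $\ell^2(\Lambda)$, and the closures in the norm and weak operator topologies are the analytic Toeplitz algebras $\A_\Lambda$ and $\L_\Lambda$ of Kribs and Power \cite{KP2}. In rank one these algebras determine the graph. This was proved for unitary equivalence in \cite{KP1}, and for weaker forms of isomorphism by Solel \cite{Sol} and by Katsoulis and Kribs \cite{KK}.

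The higher rank problem was taken up by Power \cite{Pow} for graphs with a single vertex. Such a graph is a semigroup $\bbF^+_\theta$ with unique factorisation, whose relations are given by a set $\theta$ of permutations. Assuming that the Gelfand spaces are of minimal type, he showed that isometric isomorphism of the algebras amounts to product unitary equivalence of the permutation sets \cite[Theorem 7.3]{Pow}. Power and Solel \cite{PS} removed this assumption for single vertex graphs of rank two, and allowed unitary matrices in place of permutations. Two questions were raised in \cite[Section 7]{Pow}. Can one reduce to graded isomorphisms for all finitely generated single vertex $k$-graphs? Does product unitary equivalence imply product conjugacy, so that the algebra determines the graph?

Among later related results, Gurevich \cite{Gur} obtained a partial classification for subproduct systems over $\bbZ_+^2$. Scherer, Shalit, Shamovich and Suryawanshi \cite{SSSS} have recently classified function algebras on homogeneous noncommutative varieties up to bounded isomorphism, in terms of bi-Lipschitz linear maps between similarity envelopes. As far as we know, \cite{Pow} and \cite{PS} remain the most general classifications of higher rank graph algebras in terms of their relations.

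Here we treat all row-finite higher rank graphs. The ranks and the vertex sets are arbitrary, sources and sinks are allowed, and isomorphisms are not assumed to be continuous. The invariant is the \emph{commutation operator} $F$, which acts on the span of the composable pairs of edges. It sends $e\otimes f$ to $f'\otimes e'$ if $ef=f'e'$ is a commutation relation, and to zero if $e$ and $f$ have the same colour. Our main result, Theorem \ref{main}, is that an algebraic isomorphism between the algebras $\A_\Lambda$, or the algebras $\L_\Lambda$, or the path algebras, exists if and only if the commutation operators agree after a relabelling of the vertices and unitary changes of edge bases. The operator algebras are then unitarily equivalent. In Theorem \ref{spatial} we show that every isometric isomorphism is a composition of M\"obius automorphisms and a graded unitary isomorphism, which answers the first question affirmatively. Both theorems also hold for unitary commutation relations.

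The second question has a negative answer. In Section 4 we show that the two $3$-cycle graphs of multiplicity $(2,2)$ are product unitarily equivalent. Thus the nine graphs of this multiplicity have eight algebras, which corrects \cite[Theorem 7.4]{Pow}. We also give a counterexample with cyclic relations.

The main theorem is proved in two steps. In Section 5 we show that a linear change of generators which preserves the relations can be replaced by a unitary one which intertwines the commutation operators. The difficulty is that the given map may mix the colours. We deal with this by the conjugacy of Cartan subalgebras and a lemma on four subspaces, in place of the Schwarz lemma used in \cite{Pow} and \cite{PS}. In Section 6 we extract such a linear map from an arbitrary isomorphism. For path algebras of finite graphs, the existence of this map follows from theorems of Bell and Zhang \cite{BZ} and Gaddis \cite{Gad}; see also Dramburg \cite{Dra}. We give a direct argument that applies to the operator algebras too.

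\section{Path algebras and their Toeplitz algebras}

We work with the following linear form of a row-finite $k$-graph. It is the algebra of a product system \cite{Fow} over $\bbZ_+^k$ with a discrete vertex set.

\begin{defn}
A \emph{unitary path algebra} of rank $k$, with countable vertex set $Q$, is a graded complex algebra $P=\bigoplus_{p\in\bbZ_+^k}X_p$ with an inner product such that

(a) $Q$ is an orthonormal basis of $X_0$, and $vw=\delta_{v,w}v$ for $v,w\in Q$;

(b) $P$ is the orthogonal algebraic direct sum of the spaces $vX_pw$, and each space $vX_p$ is finite dimensional;

(c) multiplication $X_p\otimes X_q\to X_{p+q}$ is unitary for all $p,q$.
\end{defn}

Here and below, tensor products of $X_0$-bimodules are taken over $X_0$, so that $X\otimes Y$ is the orthogonal sum $\bigoplus_w Xw\otimes_\bbC wY$. If $\Lambda$ is a row-finite $k$-graph then $\bbC[\Lambda]$, with the paths as an orthonormal basis, is a unitary path algebra; (c) is the factorisation property. The algebras of \cite{PS} arise when $k=2$ and $|Q|=1$.

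Put $P_n=\bigoplus_{|p|=n}X_p$ and $E=P_1$. Then $E=E_1\oplus\dots\oplus E_k$, where $E_i=X_{\delta_i}$ is the space of \emph{colour} $i$. Let $\H$ be the completion of $P$ in the inner product norm $\|\cdot\|_2$, and write $\xi_a$ for $a\in P$ regarded as a vector. By (c), the left multiplication operators satisfy
\begin{equation}\label{toep}
L_x^*L_y=\langle y,x\rangle L_w \qquad (x\in X_p,\ y\in X_pw).
\end{equation}
In particular $\|L_y\|=\|y\|_2$ for $y\in X_pw$. We identify $a$ with $L_a$, and let $\A$ and $\L$ be the norm closure and the weak operator closure of $P$. Primes will denote the objects belonging to a second unitary path algebra $P'$, possibly of another rank.

We recall the Fourier expansion, as in \cite{KP2}. For $t\in\bbT^k$ let $\gamma_t$ be conjugation by the unitary which multiplies $X_p$ by $t^p$. For $a\in\L$ and $p\in\bbZ^k$ put $a_p=\int t^{-p}\gamma_t(a)\,dt$. In an orthonormal basis of homogeneous vectors, $a_p$ retains those matrix entries of $a$ which raise the degree by $p$. So $a_p=0$ unless $p\in\bbZ_+^k$. Moreover $va_p$ is an entrywise limit of elements of the finite dimensional space $vX_p$, and so belongs to it. The Fej\'er means of $va$ therefore lie in $P$, and they converge weak$^*$ to $va$. Since $\sum_vv=I$ strongly, $P$ is weak$^*$ dense in $\L$.

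Let $\widehat P=\prod_{v,p}vX_p$ be the algebra of formal series. Multiplication is well defined by (b), and the unit is $1=\sum_vv$. Let $J_n$ be the ideal of series with no terms of total degree less than $n$. Then $1+J_1$ is a group. The map $a\mapsto\sum_{v,p} va_p$ is an injective homomorphism, by which we regard $\L$ as a subalgebra of $\widehat P$. The maps $a\mapsto\langle va_p,x\rangle$, for $x\in vX_p$, are the \emph{coefficient functionals}. They include the vacuum characters $\rho_v$, given by $va_0=\rho_v(a)v$.

Throughout, $\B$ denotes one of $P$, $\A$, $\L$, and $\B'$ is the algebra of the same kind for $P'$. \emph{Continuous} means norm continuous on $\A$ and weak$^*$ continuous on $\L$, while on $P$ every linear map is deemed continuous. In each case a continuous functional which vanishes on $P$ is zero.

For free semigroup algebras the next lemma is due to Davidson and Pitts \cite{DP}.

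\begin{lem}\label{gleason}
For $v\in Q$ and $n\ge0$ we have $\B\cap vJ_n=vP_n\B$, where the right side is the linear span of the products, with no closure taken.
\end{lem}

\begin{proof}
The inclusion $\supseteq$ and the case $n=0$ are clear. Let $M_i:\B\to\B$ be the continuous projection given by averaging $\gamma_t$ over the $i$th circle. Let $e$ run through a union of orthonormal bases of the spaces $vE_iw$, $w\in Q$. This is a finite set. For $b\in v\B$ and $c=b-M_ib$ we have
\[
L_e^*c\in\B,\qquad c=\sum_e e\,(L_e^*c).
\]
Indeed this holds for $b\in vP$ by (c), and in general by continuity. If $b\in J_n$ and $e\in vE_iw$ then $L_e^*c\in wJ_{n-1}$.

Now let $a\in\B\cap vJ_n$ with $n\ge1$. Since $M_k\cdots M_1a=a_0=0$, we have $a=\sum_i(1-M_i)M_{i-1}\cdots M_1a$. Apply the above to each term and use induction on $n$.
\end{proof}

\section{Commutation operators}

Let $\mu_n:E^{\otimes n}\to P_n$ be multiplication. The \emph{commutation operator} $F$ on $E\otimes E$ is zero on each $E_i\otimes E_i$. For $i\ne j$ it sends $\eta\in E_i\otimes E_j$ to the unique element of $E_j\otimes E_i$ with the same image under $\mu_2$. Thus $F$ is a self-adjoint bimodule map, and the space of relations is
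\[
R=\ker\mu_2=\ker(1+F)=\operatorname{span}\{\eta-F\eta:\eta\in E_i\otimes E_j,\ i\ne j\}.
\]
These relations allow any tensor to be rewritten with its colours in increasing order. By (c), it follows that $P$ is the quotient of the tensor algebra $\bigoplus_{n\ge0} E^{\otimes n}$ by the ideal generated by $R$.

\begin{defn}
A \emph{linear equivalence} from $P$ to $P'$ consists of a bijection $v\mapsto v'$ from $Q$ to $Q'$ and a linear bijection $T:E\to E'$ with $T(vEw)=v'E'w'$ for all $v,w$ and $(T\otimes T)R=R'$. It is an \emph{edge unitary equivalence} if $T$ is unitary and
\[
(T\otimes T)F=F'(T\otimes T).
\]
\end{defn}

Note that the displayed equation implies $(T\otimes T)R=R'$. A linear equivalence extends to an isomorphism $\Phi_T:P\to P'$ which preserves total degree.

\begin{prop}\label{fock}
A linear equivalence $T$ is an edge unitary equivalence if and only if $\Phi_T$ preserves inner products. In this case $\Phi_T$ extends to a unitary $U_T:\H\to\H'$, and $U_TaU_T^*=\Phi_T(a)$ for $a\in P$.
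\end{prop}

\begin{proof}
We express the inner product in the form used by Bo\.zejko and Speicher \cite{BS}. Let $F_t$ be $F$ acting in positions $t,t+1$ of $E^{\otimes n}$. For each $\omega\in S_n$ fix a shortest expression as a product of adjacent transpositions, and let $F_\omega$ be the corresponding product of the $F_t$. We claim that
\begin{equation}\label{gram}
\mu_n^*\mu_n=\sum_{\omega\in S_n}F_\omega .
\end{equation}
Let $\eta\in E_{i_1}\otimes\dots\otimes E_{i_n}$. For each distinct rearrangement of the word $i_1\dots i_n$ there is a unique tensor with that colour sequence and the same product as $\eta$. By (c), $\mu_n^*\mu_n\eta$ is the sum of these tensors. A shortest expression for $\omega$ interchanges exactly those pairs of positions which $\omega$ inverts. So $F_\omega\eta=0$ if $\omega$ inverts two positions of the same colour, and the remaining permutations produce each rearrangement once. This proves \eqref{gram}.

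If $T$ is an edge unitary equivalence then the unitary $T^{\otimes n}$ intertwines the operators \eqref{gram} for $P$ and $P'$, so $\Phi_T$ preserves inner products. The converse follows from $F=\mu_2^*\mu_2-1$. The last assertion holds because $\Phi_T$ is multiplicative.
\end{proof}

In general $T$ need not respect colours, since these can be relabelled separately on different components of a graph. Say that $P$ has \emph{no sources or sinks} if $vE_i$ and $E_iv$ are nonzero for all $v$ and $i$. Say that $P$ is \emph{connected} if the undirected graph joining $v$ to $w$ whenever $vEw\ne0$ is connected.

\begin{prop}\label{colours}
Let $P$ and $P'$ be connected, with no sources or sinks, and let $T$ be an edge unitary equivalence. Then the ranks are equal and $TE_i=E'_{\kappa(i)}$ for a permutation $\kappa$.
\end{prop}

\begin{proof}
For nonzero $x\in Ew$ and $y\in wE$, we have $F(x\otimes y)=0$ if and only if $x$ and $y$ lie in a common space $E_i$. This relation is preserved by $T$ and $T^{-1}$. So there is a bijection $\kappa_w$ between the sets of colours with $T(E_iw)=E'_{\kappa_w(i)}w'$ and $T(wE_i)=w'E'_{\kappa_w(i)}$.

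Suppose that $0\ne x\in vE_iw$. Then $\kappa_v(i)=\kappa_w(i)$. For $j\ne i$ take $0\neq y\in wE_j$. The first factor of the nonzero tensor $(T\otimes T)F(x\otimes y)=F'(Tx\otimes Ty)$ has colour $\kappa_v(j)$ on the left and $\kappa_w(j)$ on the right. Hence $\kappa_v=\kappa_w$, and connectedness completes the proof.
\end{proof}

From now on a single vertex graph has finitely many edges, with at least one of each colour. For $\bbF_\theta^+$ and $i<j$, the restriction of $F$ to $E_i\otimes E_j$ is the permutation matrix $\pi(\theta_{ij})$ followed by the tensor flip. So, after a relabelling of colours, an edge unitary equivalence from $\bbC[\bbF^+_\theta]$ to $\bbC[\bbF^+_\tau]$ is precisely a family of unitary matrices $A_i$ with
\begin{equation}\label{pue}
(A_i\otimes A_j)\pi(\theta_{ij})=\pi(\tau_{ij})(A_i\otimes A_j)\qquad(i<j).
\end{equation}
This is the product unitary equivalence of \cite{Pow}.

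The relation can also be tested by counting. For a single vertex graph $\Lambda$ and $\omega\in S_{2N}$, let $t_\Lambda(\omega)$ be the number of sequences of edges $(e_1,\dots,e_{2N})$ with
\[
F(e_{2m-1}\otimes e_{2m})=e_{\omega(2m-1)}\otimes e_{\omega(2m)}\qquad(1\le m\le N).
\]

\begin{prop}\label{count}
Single vertex graphs $\Lambda$ and $\Gamma$ with the same number of edges are edge unitarily equivalent if and only if $t_\Lambda(\omega)=t_\Gamma(\omega)$ for all $N$ and all $\omega\in S_{2N}$.
\end{prop}

\begin{proof}
This is the usual argument with trace invariants; compare \cite{Pro}. Identify the two edge spaces. The numbers $t_\Lambda(\omega)$ are the traces $\Tr(WF^{\otimes N})$, where $W$ runs through the operators permuting the factors of $E^{\otimes 2N}$. They are therefore invariant.

Conversely, the orbits of the compact group $U(E)$ on the self-adjoint operators on $E\otimes E$ are separated by invariant polynomials, by the Stone--Weierstrass theorem and averaging. A homogeneous invariant polynomial of degree $N$ has the form $F\mapsto\Tr(CF^{\otimes N})$. After averaging, $C$ commutes with $U^{\otimes2N}$ for all $U\in U(E)$. By Schur--Weyl duality it is a linear combination of the operators $W$.
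\end{proof}

\section{Equivalent $2$-graphs}

As in \cite{Pow}, the $2$-graph $\bbF^+_\theta$ has relations $e_if_j=f_{j'}e_{i'}$, where $\theta(i,j)=(i',j')$. Isomorphisms of graphs are allowed to exchange the colours. There are nine isomorphism classes of multiplicity $(2,2)$ \cite[Proposition 3.1]{Pow}.

\begin{prop}\label{eight}
The nine single vertex $2$-graphs of multiplicity $(2,2)$ fall into exactly eight edge unitary equivalence classes. The two equivalent graphs are those of a $3$-cycle and its inverse.
\end{prop}

\begin{proof}
Index the generators by $\bbZ_2$, and let $\theta(i,j)=(j,i+j)$. Besides $e_0f_0=f_0e_0$, the relations for $\theta$ and $\theta^{-1}$ are
\[
\begin{array}{llll}
\theta: & e_0f_1=f_1e_1, & e_1f_1=f_0e_1, & e_1f_0=f_1e_0,\\
\theta^{-1}: & e_0f_1=f_0e_1, & e_1f_1=f_1e_0, & e_1f_0=f_1e_1.
\end{array}
\]
A graph isomorphism must preserve the only commuting pair of edges, $\{e_0,f_0\}$. So it either fixes the generators or is the exchange $e_i\leftrightarrow f_i$. Both maps preserve the first set of relations, and so the graphs are not isomorphic.

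Let $H=2^{-1/2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. The entries of $H\otimes H$ are $\frac12(-1)^{x\cdot y}$, for $x,y\in\bbZ_2^2$. Since $\theta(x)\cdot y=x\cdot\theta(y)$, we have
\[
(H\otimes H)\pi(\theta)=\pi(\theta^{-1})(H\otimes H).
\]
Explicitly, if the $e_i,f_j$ satisfy the relations for $\theta$, then $e_0+e_1$, $e_0-e_1$, $f_0+f_1$, $f_0-f_1$ satisfy those for $\theta^{-1}$.

It remains to exhibit eight distinct classes. Let $Y$ be the $2\times2$ transposition matrix, $\Sigma$ the tensor flip, and $C$ the matrix of $(i,j)\mapsto(i,i+j)$. Consider
\[
I;\quad \pi(\theta);\quad C,\ \Sigma;\quad (Y\otimes I)C,\ (Y\otimes I)\Sigma;\quad I\otimes Y,\ Y\otimes Y.
\]
We use properties which are preserved by \eqref{pue} and by the colour exchange $u\mapsto\Sigma u^*\Sigma$. The five groups have different spectra, counted with multiplicity. In the third and fourth groups the least number of elementary tensors with the given sum is $2$ for the first matrix and $4$ for the second. In the last group only the first matrix acts as the identity on one tensor factor.
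\end{proof}

For cyclic relations of multiplicity $(2,3)$, product unitary equivalence implies product conjugacy \cite[Proposition 4.3]{Pow}. This does not extend to all multiplicities. Our example uses the classical fact that the points and the lines of the Fano plane carry equivalent linear representations of its symmetry group, familiar from arithmetic equivalence \cite{Per}.

\begin{prop}\label{fano}
There are two $14$-cycles on $\bbZ_2\times\bbZ_7$ which are product unitarily equivalent and whose $2$-graphs are not isomorphic.
\end{prop}

\begin{proof}
On $\bbZ_7$ let $c(j)=j+1$, $s=(2\,6)(4\,5)$ and $s'=(1\,5)(2\,3)$. Put
\[
\theta(0,j)=(1,s(j)),\qquad\theta(1,j)=(0,cs(j)),
\]
and define $\tau$ in the same way with $s'$. The square of each map sends $(0,j)$ to $(0,j+1)$, so both are $14$-cycles.

The lines $\ell_j=\{j,j+1,j+3\}$ satisfy $c(\ell_j)=\ell_{c(j)}$ and $s(\ell_j)=\ell_{s'(j)}$. Let $G$ be the matrix whose $j$th column is the indicator vector of $\ell_j$. Then $\pi(c)G=G\pi(c)$ and $\pi(s)G=G\pi(s')$. Also $G$ is invertible, since $G^*G-2I$ has all entries equal to $1$. The unitary part $B$ of $G$ satisfies the same intertwining equations, and so $\pi(\theta)(I\otimes B)=(I\otimes B)\pi(\tau)$.

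A graph isomorphism would be a conjugacy by some $(\alpha,\beta)\in S_2\times S_7$. If $\alpha\ne1$ then $s$ is conjugate to $cs'$. But $cs'$ maps $0\mapsto1\mapsto6$ and is not an involution. If $\alpha=1$ then $\beta s=s'\beta$ and $\beta c=c\beta$. So $\beta$ is a translation carrying the fixed set $\ell_0$ of $s$ to the fixed set $\{0,4,6\}$ of $s'$. This set is not a line, a contradiction.
\end{proof}

\section{Graded isomorphisms}

We now show that linear equivalence implies edge unitary equivalence. The first lemma is what prevents the colours from mixing in an essential way.

\begin{lem}\label{four}
Let $N$ be a finite dimensional vector space. Suppose that $N=A\oplus B=C\oplus D$ are orthogonal decompositions for one inner product, and that $N=A\oplus D=C\oplus B$ are orthogonal decompositions for another. Then $A=C$ and $B=D$.
\end{lem}

\begin{proof}
Let $p:A\to C$ be projection along $D$ and let $q:C\to A$ be projection along $B$. These are contractions for the first inner product. Their inverses are the projections $C\to A$ along $D$ and $A\to C$ along $B$, which are contractions for the second. Hence $|\det qp|=1$.

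A contraction with unimodular determinant is isometric. So $qp$, and therefore $p$, is isometric for the first inner product. As $p$ is the restriction of the orthogonal projection onto $C$, this gives $A\subseteq C$. The dimensions are equal, so $A=C$, and taking orthogonal complements gives $B=D$.
\end{proof}

Fix a finite set $S\subseteq Q$, and let $\bar S$ be the finite set obtained by adjoining all $w$ with $vEw\ne0$ for some $v\in S$. Define finite dimensional spaces
\[
E_S=\bigoplus_{v\in\bar S}vE,\qquad W_S=\bigoplus_{v\in S}vE\otimes E,\qquad R_S=R\cap W_S .
\]
Let $\D$ be the $*$-algebra of operators on $E_S$ which leave every summand $vEw$ invariant. For $d_1,d_2\in\D$ the operator $d_1\otimes d_2$ is defined on $W_S$. Write $d^{(2)}=d\otimes1+1\otimes d$. Then
\[
\fg=\{d\in\D:d^{(2)}R_S\subseteq R_S\}
\]
is a complex Lie algebra, and $e^d\otimes e^d$ preserves $R_S$ for $d\in\fg$. The projections $\eps_i$ of $E_S$ onto its colour spaces belong to $\fg$.

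Recall that a Cartan subalgebra is a nilpotent subalgebra equal to its own normaliser. Any two Cartan subalgebras of a finite dimensional complex Lie algebra are conjugate under a product of automorphisms $\exp(\ad d)$, with $d$ in the algebra \cite[\S16.4]{Hum}.

\begin{lem}\label{cartan}
There is a commutative Cartan subalgebra $\fh$ of $\fg$ which contains every $\eps_i$ and is closed under adjoints, and such that $d^{(2)}$ commutes with $F$ for all $d\in\fh$.
\end{lem}

\begin{proof}
Suppose that $d\in\D$ commutes with every $\eps_i$. For $\eta\in W_S\cap(E_i\otimes E_j)$ with $i\ne j$, the vector $d^{(2)}\eta-d^{(2)}F\eta$ lies in $R_S$ exactly when $d^{(2)}F\eta=Fd^{(2)}\eta$. Thus $d\in\fg$ if and only if $d^{(2)}$ commutes with $F$. Since $F=F^*$, the centraliser of the $\eps_i$ in $\fg$ is closed under adjoints.

Let $\fh$ be maximal among the commutative $*$-closed subspaces of $\fg$ containing every $\eps_i$. Its centraliser in $\fg$ is $*$-closed, by the first paragraph. Every self-adjoint element of the centraliser lies in $\fh$, by maximality. So $\fh$ is its own centraliser. Each $h\in\fh$ is normal, and so $\ad h$ is diagonalisable. If $d\in\fg$ normalises $\fh$ then $(\ad h)^2d=0$, whence $[h,d]=0$, for all $h\in\fh$. Therefore $d\in\fh$.
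\end{proof}

\begin{thm}\label{unitarise}
If there is a linear equivalence from $P$ to $P'$, then there is an edge unitary equivalence with the same vertex bijection.
\end{thm}

\begin{proof}
Let $K$ be the compact space of all families of unitaries $vEw\to v'E'w'$, for $v,w\in Q$. For a finite set $S$, let $K_S$ be the closed set of those $U\in K$ with $(U\otimes U)F=F'(U\otimes U)$ on $W_S$. These sets decrease as $S$ increases. It therefore suffices to fix $S$ and show that $K_S$ is nonempty.

Let $T$ be the linear equivalence, restricted to $E_S$. Then $T\fg T^{-1}=\fg'$. Take $\fh$ and $\fh'$ as in Lemma \ref{cartan}. Composing $T$ with a product of operators $e^d$, $d\in\fg$, we can arrange that $T\fh T^{-1}=\fh'$ while retaining $(T\otimes T)R_S=R_S'$. Use this map to identify $E_S$ with $E_S'$.

We now have one space with two inner products, two families of colour projections $\eps_i$ and $\eps'_a$, and two operators $F$ and $F'$ on $W_S$ with
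\[
\ker(1+F)=R_S=\ker(1+F').
\]
All the colour projections lie in $\fh=\fh'$. So they commute, and they are normal, hence self-adjoint, for both inner products. The spaces
\[
W_{ia,jb}=(\eps_i\eps'_a\otimes\eps_j\eps'_b)W_S
\]
thus decompose $W_S$ orthogonally for both inner products. Moreover $F$ and $F'$ preserve the joint eigenspaces of the operators $\eps_i^{(2)}$ and $(\eps'_a)^{(2)}$.

We claim that $F=F'$. Both vanish on $W_{ia,ia}$. Next let $\eta\in W_{ia,ja}$ with $i\ne j$. Then $\eta-F\eta$ lies in $W_{ia,ja}\oplus W_{ja,ia}$, on which $F'$ vanishes, and it also lies in $\ker(1+F')$. Hence $\eta=F\eta$. These two vectors have colour sequences $ij$ and $ji$, so $\eta=0$. Thus $W_{ia,ja}=0$ for $i\ne j$, and similarly $W_{ia,ib}=0$ for $a\ne b$.

It remains to consider, for $i\ne j$ and $a\ne b$, the joint eigenspace which is the sum of
\[
A=W_{ia,jb},\quad B=W_{ib,ja},\quad C=W_{jb,ia},\quad D=W_{ja,ib}.
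\]
Let $N$ be its image in $W_S/R_S$, and use bars for the images of the four summands. The operator $F$ maps $A\oplus B$ onto $C\oplus D$, isometrically for the first inner product, and the relations in the eigenspace are the vectors $\eta-F\eta$ with $\eta\in A\oplus B$. So $A\oplus B$ and $C\oplus D$ both map bijectively onto $N$, and they induce the same inner product on it. For this inner product the decompositions $N=\bar A\oplus\bar B=\bar C\oplus\bar D$ are orthogonal.

Likewise $F'$ exchanges $A\oplus D$ and $C\oplus B$. This gives a second inner product for which $N=\bar A\oplus\bar D=\bar C\oplus\bar B$ are orthogonal. By Lemma \ref{four}, $\bar A=\bar C$ and $\bar B=\bar D$. Consequently, for $\eta\in A$, both $F\eta$ and $F'\eta$ equal the unique element of $C$ congruent to $\eta$ modulo $R_S$. The other three summands are treated in the same way, and the claim follows.

Finally write $\langle x,y\rangle'=\langle hx,y\rangle$, where $h\in\D$ is positive and invertible. Since $F$ is self-adjoint for both inner products, it commutes with $h\otimes h$, and hence with $h^{-1/2}\otimes h^{-1/2}$. The map $h^{-1/2}$ is unitary from the first inner product to the second. Extending it by arbitrary unitaries on the spaces $vEw$ with $v\notin\bar S$ gives an element of $K_S$.
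\end{proof}

\section{Characters and linearisation}

In this section $\phi:\B\to\B'$ is an arbitrary isomorphism of complex algebras.

\begin{prop}\label{cont}
For each coefficient functional $f$ on $\B'$, the functional $f\circ\phi$ is continuous. In particular, if $\B$ is $\A$ or $\L$ then $\phi$ is bounded.
\end{prop}

\begin{proof}
We may assume that $\B$ is $\A$ or $\L$. Let $f$ be associated with a vector in $uX'_p$, where $u\in Q'$, and take $n>|p|$. Let $x_1,\dots,x_r$ be a basis of $uP'_n$. Define a bounded operator $\Psi:\B^{r+1}\to\B$ by
\[
\Psi(b,b_1,\dots,b_r)=b-\phi^{-1}(u)b+\sum_t\phi^{-1}(x_t)b_t .
\]
By Lemma \ref{gleason}, its range is $\{a:u\phi(a)\in J'_n\}$, which has finite codimension. A bounded operator between Banach spaces whose range has finite codimension has closed range. If $\B=\L$ then $\Psi$ is weak$^*$ continuous, and so the range is weak$^*$ closed by the closed range theorem. Since $f\circ\phi$ vanishes on this subspace, it is continuous. The coefficient functionals are bounded and separate points, so the closed graph theorem gives the last assertion.
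\end{proof}

\begin{lem}\label{vertices}
There is a bijection $v\mapsto v'$ from $Q$ to $Q'$ such that $\phi(v)\in v'+J_1'$ and $\phi^{-1}(v')\in v+J_1$.
\end{lem}

\begin{proof}
Let $u\in Q'$. The character $\chi=\rho'_u\circ\phi$ is continuous, so it does not vanish on $P$. Hence $\chi(v)=1$ for exactly one vertex $v$, and $\chi$ vanishes at the others. Let $q=\phi^{-1}(u)$. The function $t\mapsto\chi(\gamma_t(q))$ is continuous on $\bbT^k$ with values in $\{0,1\}$, and so is identically $\chi(q)=1$. Integrating gives $1=\chi(q_0)=\chi(vq_0)=\rho_v(q)$.

By symmetry the conditions $\rho'_u(\phi(v))=1$ and $\rho_v(\phi^{-1}(u))=1$ are equivalent, and they define the required bijection.
\end{proof}

\begin{prop}\label{linear}
There is a linear equivalence from $P$ to $P'$.
\end{prop}

\begin{proof}
Identify $Q$ with $Q'$ by Lemma \ref{vertices}. The formal series $g=\sum_vv\phi(v)$ lies in $1+J_1'$ and satisfies $g\phi(v)=vg$. So $\psi(a)=g\phi(a)g^{-1}$ defines a homomorphism $\B\to\widehat{P'}$ which fixes every vertex. For $x\in E$ write
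\[
\psi(x)=T_0x+Tx+T_2x+\cdots
\]
according to total degree. The maps $T_0,T,T_2$ are $X_0$-bimodule maps.

For $a\in\B$ let $\lambda(a)\in vE'w$ be the degree one part of $v\psi(a)w$. This is a linear function of finitely many coefficients of $\phi(a)$, so $\lambda$ is continuous. It is surjective, since $\lambda(\phi^{-1}(y))=y$ for $y\in vE'w$. Hence $\lambda(P)=vE'w$. On the other hand, expanding $\psi(x_1)\cdots\psi(x_n)$ for $x_t\in E$ shows that $\lambda(P)\subseteq T(vEw)$. So $T$ maps $vEw$ onto $vE'w$. The same argument for $\phi^{-1}$ shows that these spaces have equal dimension, and therefore $T$ is bijective.

Let $\sum x_t\otimes y_t\in R$, and put $z=\sum\big(T_0(x_t)y_t+x_tT_0(y_t)\big)\in E$. The parts of degrees one and two of the equation $\sum\psi(x_t)\psi(y_t)=0$ are
\[
Tz=0,\qquad \sum T(x_t)T(y_t)+T_2z=0 .
\]
Since $T$ is injective, $z=0$. That is,
\begin{equation}\label{core}
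(T_0\otimes1+1\otimes T_0)R=0 .
\end{equation}
The second equation now gives $(T\otimes T)R\subseteq R'$. In particular $\dim vRw\le\dim vR'w$ for all $v,w$. By symmetry these finite dimensions are equal, and so $(T\otimes T)R=R'$.
\end{proof}

\section{Classification}

The following theorem applies in particular to any two row-finite higher rank graphs.

\begin{thm}\label{main}
Let $P$ and $P'$ be unitary path algebras of any ranks. The following are equivalent.
\begin{itemize}
\item[(i)] $\A$ and $\A'$ are isomorphic as complex algebras.
\item[(ii)] $\L$ and $\L'$ are isomorphic as complex algebras.
\item[(iii)] $P$ and $P'$ are isomorphic as complex algebras.
\item[(iv)] There is an edge unitary equivalence from $P$ to $P'$.
\item[(v)] There is a unitary $U:\H\to\H'$, preserving total degree, with $UPU^*=P'$, $U\A U^*=\A'$ and $U\L U^*=\L'$.
\end{itemize}
If these conditions hold, and $P$ and $P'$ are connected with no sources or sinks, then the ranks are equal and $U$ can be chosen to preserve the multi-grading up to a permutation of the colours.
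\end{thm}

\begin{proof}
Each of (i), (ii), (iii) gives a linear equivalence by Proposition \ref{linear}, and so implies (iv) by Theorem \ref{unitarise}. By Proposition \ref{fock}, (iv) implies (v), which in turn implies (i), (ii) and (iii). The last assertion follows from Proposition \ref{colours}.
\end{proof}

Combining this with Sections 3 and 4 gives two corollaries. The first strengthens the classification in \cite[Theorem 7.3]{Pow} by removing both the hypothesis on the Gelfand spaces and the hypothesis that the isomorphism is isometric.

\begin{cor}
Let $\bbF_\theta^+$ and $\bbF_\tau^+$ be single vertex graphs of any ranks. The following are equivalent.
\begin{itemize}
\item[(i)] $\A_\theta$ and $\A_\tau$ are algebraically isomorphic.
\item[(ii)] $\L_\theta$ and $\L_\tau$ are algebraically isomorphic.
\item[(iii)] The ranks are equal and, after a relabelling of the colours, the multiplicities agree and $\theta$ and $\tau$ are product unitarily equivalent.
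\item[(iv)] The graphs have the same number of edges and the same counts $t(\omega)$ for all $N$ and all $\omega\in S_{2N}$.
\end{itemize}
\end{cor}

\begin{cor}
The single vertex $2$-graphs of multiplicity $(2,2)$ give exactly eight isomorphism classes of algebras $\A_\theta$, and eight of algebras $\L_\theta$. There are non-isomorphic $2$-graphs of multiplicity $(2,7)$, with cyclic relations, whose algebras are unitarily equivalent.
\end{cor}

\section{Isometric isomorphisms}

Theorem \ref{main} replaces a given isomorphism by a graded one. When the given isomorphism is isometric we can describe it completely. For this we need M\"obius automorphisms. These originate with Voiculescu \cite{Voi}, and were used for classification in \cite{DP}, \cite{KP1}, \cite{Pow} and \cite{PS}. Condition \eqref{central} below is the general form of the core condition of Power and Solel, and the next proposition adapts their construction.

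Fix a colour $i$. Let $z_v\in vE_iv$, for $v\in Q$, be vectors with $r_v=\|z_v\|<1$ and
\begin{equation}\label{central}
z_vy=yz_w\qquad(y\in vE_jw,\ j\ne i).
\end{equation}
Put $c_v=(1-r_v^2)^{1/2}$ and $K_v=v+z_v+z_v^2+\cdots\in\A$. Let $E_i^\circ$ be the orthogonal complement of the vectors $z_v$ in $E_i$.

\begin{prop}\label{mobius}
There is a unitary $U$ on $\H$ such that $\Theta=\Ad U$ restricts to automorphisms of $\A$ and $\L$, fixes the vertices and the elements of $E_j$ for $j\ne i$, and satisfies
\[
\Theta(z_v)=c_v^2K_v-v,\qquad \Theta(x)=c_vK_vx\quad(x\in vE_i^\circ).
\]
\end{prop}

\begin{proof}
We first check that the formulae respect the relations. If $0\ne y\in vE_jw$, with $j\ne i$, then \eqref{central} gives $r_v=r_w$ and $K_vy=yK_w$. So the relations \eqref{central} are respected. Since $F(z_v\otimes y)=y\otimes z_w$, taking orthogonal complements shows that $F$ maps $E_i^\circ\otimes E_j$ onto $E_j\otimes E_i^\circ$. The remaining relations between colours $i$ and $j$ therefore have the form $\sum x_ty_t=\sum y'_tx'_t$ in $vP$, with $x_t,x'_t\in E_i^\circ$. The substitution $\Theta$ multiplies both sides on the left by $c_vK_v$. So $\Theta$ defines a homomorphism $P\to\A$.

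Work on $v\H$, with $Z=L_{z_v}$, and drop the subscript $v$. From $Z^*Z=r^2$ and $K=(1-Z)^{-1}$ we obtain
\[
c^2K^*K=K+K^*-1 .
\]
For $x,x'\in vE_i^\circ$ we have $K^*L_x=L_x$, and so
\begin{align*}
\Theta(x)^*\Theta(x')&=L_x^*(K+K^*-1)L_{x'}=L_x^*L_{x'},\\
\Theta(z_v)^*\Theta(x)&=c(K^*-1)L_x=0,\\
\Theta(z_v)^*\Theta(z_v)&=c^4K^*K-c^2(K+K^*)+1=r^2 .
\end{align*}
Thus the operators $\Theta(x)$, $x\in E_i$, satisfy \eqref{toep}.

Define $U\xi_a=c_w\Theta(a)K_w\xi_w$ for $a\in Pw$, so that $U\xi_{ba}=\Theta(b)U\xi_a$. Let $N=\bigoplus_{p_i=0}X_p$. For $y\in vN$ we have $U\xi_y=cK\xi_y$, by \eqref{central}, and $K^*\xi_y=\xi_y$. Hence, for $y,y'\in vN$ and $x\in vE_i^\circ$,
\begin{align*}
\langle U\xi_y,U\xi_{y'}\rangle&=\langle(K+K^*-1)\xi_y,\xi_{y'}\rangle=\langle y,y'\rangle,\\
\Theta(x)^*U\xi_y&=L_x^*(K+K^*-1)\xi_y=L_x^*\xi_y=0,\\
\Theta(z_v)^*U\xi_y&=c(K^*-1)\xi_y=0 .
\end{align*}
The products $x_1\cdots x_ny$, with $x_t\in E_i$ and $y\in N$, span $P$. Their inner products are determined by \eqref{toep}, the equations $L_x^*\xi_y=0$, and the inner product on $N$. Their images obey the same rules, so $U$ extends to an isometry with $Ub=\Theta(b)U$ for $b\in P$.

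Since $\|\Theta(z_v)\|<1$, the norm closure of $\Theta(P)$ contains the inverse of $v+\Theta(z_v)$ in $v\A v$, which is $c_v^{-2}(v-z_v)$. It therefore contains $z_v$, and also $x=c_v^{-1}(v-z_v)\Theta(x)$ for $x\in vE_i^\circ$. So this closure is $\A$. The range of $U$ is then invariant for $\A$, and contains $c_w^{-1}(w-z_w)U\xi_w=\xi_w$ for each $w$. Hence $U$ is unitary, $U\A U^*=\A$ and $U\L U^*=\L$.
\end{proof}

We call $\Theta$ a \emph{M\"obius automorphism} of colour $i$.

\begin{thm}\label{spatial}
Every isometric isomorphism $\phi:\A\to\A'$ or $\phi:\L\to\L'$ satisfies
\[
\phi\circ\Theta_1\circ\dots\circ\Theta_k=\Ad U_T
\]
for some M\"obius automorphisms $\Theta_i$ of colour $i$ and some edge unitary equivalence $T$. In particular $\phi$ is unitarily implemented and completely isometric.
\end{thm}

\begin{proof}
Each $\phi(v)$ is a contractive idempotent, so it is self-adjoint and has no Fourier terms of nonzero degree. Thus, in the proof of Proposition \ref{linear}, $\phi(v)=v$ and $\psi=\phi$.

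Fix $i$ and write $T_0x=\sum_v\langle x,z_v\rangle v$ for $x\in E_i$, where $z_v\in vE_iv$. For a unit vector $x\in vE_iv$ we have
\[
|\langle x,z_v\rangle|^2+\|Tx\|_2^2\le\|\phi(x)\xi_v\|^2\le1
\]
and $Tx\ne0$. Hence $\|z_v\|<1$. For $\eta\in vE_i\otimes E_jw$, with $j\ne i$, apply \eqref{core} to $\eta-F\eta$ and take the inner product with $y\in vE_jw$. This gives $\langle\eta,z_v\otimes y\rangle=\langle F\eta,y\otimes z_w\rangle$ for all such $\eta$, which is \eqref{central}.

Let $\Theta_i$ be the associated M\"obius automorphism. The character $\rho_v'\circ\phi$ vanishes on $E_i^\circ$ and takes the value $c_v^{-2}$ at $K_v$. So it vanishes on $\Theta_i(E_i)$. Thus replacing $\phi$ by $\phi\circ\Theta_i$ makes $T_0$ vanish on $E_i$, without changing it on the other colours. After $k$ steps we may assume that $T_0=0$.

Now $\rho'_v\circ\phi=\rho_v$ on $P$, and hence on $\B$ by Proposition \ref{cont}. So $\phi(E)\subseteq J_1'$ and $\phi^{-1}(E')\subseteq J_1$. By Lemma \ref{gleason}, $\phi$ maps $\B\cap vJ_n$ onto $\B'\cap vJ_n'$ for all $n$. Taking leading terms, $\phi$ and $\phi^{-1}$ induce mutually inverse maps between $vP_nw$ and $vP_n'w$, namely $\Phi_T$ and $\Phi_T^{-1}$. For $x\in vX_pw$,
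\begin{equation}\label{squeeze}
\|\Phi_Tx\|_2\le\|\phi(x)\xi_w\|\le\|x\|=\|x\|_2 ,
\end{equation}
and the same holds for $\Phi_T^{-1}$ on each space $vX'_qw$.

Let $s_1,\dots,s_m$ be the singular values of $\Phi_T$ on $vP_nw$. Computing the Hilbert--Schmidt norms of $\Phi_T$ and $\Phi_T^{-1}$ in orthonormal bases of homogeneous vectors gives $\sum s_t^2\le m$ and $\sum s_t^{-2}\le m$. Hence $\sum(s_t-s_t^{-1})^2\le0$, and $\Phi_T$ preserves inner products. By Proposition \ref{fock}, $T$ is an edge unitary equivalence.

Equality now holds in \eqref{squeeze}, so $\phi(x)$ has no terms other than $\Phi_Tx$. Thus $\phi=\Ad U_T$ on $P$. By Proposition \ref{cont} the two maps have the same composition with every coefficient functional, and so they agree on $\B$.
\end{proof}

Row-finiteness was used in Lemma \ref{gleason} and in the finite dimensional arguments of Sections 5, 6 and 8. We do not know whether the classification holds for bounded isomorphisms without it.

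\begin{thebibliography}{99}

\bibitem{BZ} J. Bell and J. J. Zhang, \emph{An isomorphism lemma for graded rings}, Proc. Amer. Math. Soc. 145 (2017), 989--994.

\bibitem{BS} M. Bo\.zejko and R. Speicher, \emph{Completely positive maps on Coxeter groups, deformed commutation relations, and operator spaces}, Math. Ann. 300 (1994), 97--120.

\bibitem{DP} K. R. Davidson and D. R. Pitts, \emph{The algebraic structure of non-commutative analytic Toeplitz algebras}, Math. Ann. 311 (1998), 275--303.

\bibitem{Dra} D. Dramburg, \emph{Isomorphisms of graded semiconnected algebras}, arXiv:2609.03288.

\bibitem{Fow} N. J. Fowler, \emph{Discrete product systems of Hilbert bimodules}, Pacific J. Math. 204 (2002), 335--375.

\bibitem{Gad} J. Gaddis, \emph{Isomorphisms of graded path algebras}, Proc. Amer. Math. Soc. 149 (2021); arXiv:1712.01650.

\bibitem{Gur} M. Gurevich, \emph{Subproduct systems over $\mathbb N\times\mathbb N$}, J. Funct. Anal. 262 (2012); arXiv:1109.1393.

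\bibitem{Hum} J. E. Humphreys, \emph{Introduction to Lie algebras and representation theory}, Graduate Texts in Mathematics 9, Springer, 1972.

\bibitem{KK} E. Katsoulis and D. W. Kribs, \emph{Isomorphisms of algebras associated with directed graphs}, Math. Ann. 330 (2004), 709--728.

\bibitem{KP1} D. W. Kribs and S. C. Power, \emph{Free semigroupoid algebras}, J. Ramanujan Math. Soc. 19 (2004); arXiv:math/0309394.

\bibitem{KP2} D. W. Kribs and S. C. Power, \emph{The analytic algebras of higher rank graphs}, Math. Proc. R. Ir. Acad. 106A (2006), 199--218.

\bibitem{KumP} A. Kumjian and D. Pask, \emph{Higher rank graph $C^*$-algebras}, New York J. Math. 6 (2000), 1--20.

\bibitem{Per} R. Perlis, \emph{On the equation $\zeta_K(s)=\zeta_{K'}(s)$}, J. Number Theory 9 (1977), 342--360.

\bibitem{Pow} S. C. Power, \emph{Classifying higher rank analytic Toeplitz algebras}, New York J. Math. 13 (2007), 271--298. Numbering refers to arXiv:math/0604630.

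\bibitem{PS} S. C. Power and B. Solel, \emph{Operator algebras associated with unitary commutation relations}, J. Funct. Anal. 260 (2011); arXiv:0704.0079.

\bibitem{Pro} C. Procesi, \emph{The invariant theory of $n\times n$ matrices}, Adv. Math. 19 (1976), 306--381.

\bibitem{SSSS} M. Scherer, O. M. Shalit, E. Shamovich and M. Suryawanshi, \emph{Isomorphisms and representations of noncommutative function algebras}, arXiv:2611.09389.

\bibitem{Sol} B. Solel, \emph{You can see the arrows in a quiver operator algebra}, J. Aust. Math. Soc. 77 (2004), 111--122.

\bibitem{Voi} D. Voiculescu, \emph{Symmetries of some reduced free product $C^*$-algebras}, Lecture Notes in Math. 1132, Springer, 1985, 556--588.

\end{thebibliography}

\end{document}
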